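# LARGE-SUPERCELL LIMIT OF THE BULK MODULUS IN A FRAMEWORK MODEL OF CESIUM LEAD HALIDE PEROVSKITE SOLID SOLUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk moduli of CsPb(I₁₋ₓClₓ)₃ and CsPb(I₁₋ₓBrₓ)₃ calculated in 2×2×2 supercells fall below those of both pure compounds. We study this effect in a geometrically nonlinear model of the Pb–halide framework, minimizing over all atomic displacements and averaging over all halide configurations. For straight Pb–X–Pb links and weak size mismatch, we obtain the asymptotically exact equation of state of the infinite lattice for every content $0<x<1$, together with its finite-size form. The minimum of the modulus survives in the infinite lattice. At Vegard's lattice constant the framework loses exactly one third of its stiffness, however small the mismatch. When the halides can buckle, we prove explicit upper and lower bounds that agree to first order in the buckling compliance.

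## 1. Introduction

Replacing part of the iodine in CsPbI₃ by bromine or chlorine stabilizes this solar absorber and tunes its band gap. It also introduces bonds of unequal length into a soft lattice. Saleev and Shipilova [1] averaged density functional results over configurations of a 2×2×2 supercell and found that the bulk modulus $B(x)$ passes through a minimum. At $x=1/2$ their values lie 15% (Br) and 32% (Cl) below the harmonic mean of the end members. That mean is the Reuss lower bound for a linear elastic mixture, so the effect is a nonlinear one. Their calculation leaves open its origin and whether it persists in larger cells.

Later studies have used virtual crystals [2], which contain no size mismatch, and larger distorted supercells of cation alloys [3]. Machine-learned potentials have given phase diagrams for tens of thousands of atoms [4]. Diffraction under pressure has found intermediate elastic properties for mixed halides [5]. The analytic theory of length mismatch [6,7] linearizes the bond lengths, and the moduli then do not depend on the mismatch. To our knowledge, no previous work gives the softening due to mismatch in the infinite lattice.

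Here we derive it for a model of the framework. The picture of a bond network stretched by the remaining ionic forces is taken from Tkachenko and Zaliznyak [8]. The closest earlier result is the self-consistent theory of the square lattice at finite temperature by Mao *et al.* [9], where rigidity grows as the 2/3 power of temperature; see also [10]. In our equation of state the variance of the bond lengths takes the place of temperature. The softening of unstressed isostatic lattices by positional disorder was studied in [11]. Our contribution is the solution for quenched mismatch, with a proof that it gives the *global* minimum of the nonconvex energy. We do not treat the band gap.

## 2. Supercell approach

The Pb atoms occupy the sites $n$ of a periodic $L\times L\times L$ cubic lattice with unit vectors $\mathbf a_\alpha$. Each link $(n,\alpha)$ independently carries the dopant with probability $x$, and iodine otherwise. The stiffnesses of the two kinds of link are $k_0$ (iodine) and $k_1$ (dopant).

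Angular brackets denote the average over links and configurations, and $\|f\|_\nu=\langle|f|^\nu\rangle^{1/\nu}$. The unit of length is Vegard's lattice constant $a$. The unit of stiffness is the harmonic mean $\bar k$ of the link stiffnesses. A link thus has natural length $1+\zeta$ and stiffness $k$, with

$$\langle\zeta\rangle=0,\qquad \langle 1/k\rangle=1,\qquad \delta^2:=\langle\zeta^2\rangle=x(1-x)\Delta^2,$$

where $\Delta$ is the difference of the two natural lengths.

Let $D_\alpha f(n)=f(n+\mathbf a_\alpha)-f(n)$, with adjoint $D_\alpha^*$. For a uniform strain $\varepsilon$ and periodic displacements $u$, the Pb–Pb distance and the extension of a link are

$$r=|(1+\varepsilon)\mathbf a_\alpha+D_\alpha u|,\qquad e=r-1-\zeta .$$

The distance $r$ is not linearized. A halide that leaves the Pb–Pb line lengthens the path Pb–X–Pb by some $w\ge0$. We take the link energy

$$\Phi(e)=\min_{w\ge0}\Big[\frac k2(e+w)^2-T_cw+\frac{w^2}{2\eta}\Big]=\frac{ke^2}{2}-\frac{\eta\,(T_c-ke)_+^2}{2(1+\eta k)}, \tag{1}$$

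where $t_+=\max(t,0)$. The link buckles when its tension falls below $T_c$, and then acquires the extra compliance $\eta$. Straight links correspond to $\eta=0$. Completing squares shows that, for any trial tension $T$,

$$\Phi(e)\ge Te-\frac{T^2}{2k}-\frac\eta2(T_c-T)_+^2, \tag{2}$$

with equality at $e=T/k-\eta(T_c-T)_+$.

Let $U_L(\varepsilon)$ be the energy per link, minimized over $u$ for each configuration and then averaged. The Cs ions, the long-range forces and the external pressure are represented by a volume term $W=-\sigma_0\varepsilon+b\varepsilon^2/2$ with $b>0$. To leading order in the strain,

$$B=B_V+B_F\,U_L''(\varepsilon),\qquad B_F=\frac{\bar k}{3a},\qquad B_V=bB_F .$$

As in [1], the curvature is measured over a finite strain interval; we use a second difference. The reference value $B_R=B_V+B_F$ lies between the moduli of the stretched, unbuckled pure compounds if $B_V$ is independent of $x$.

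Small supercells reduce to independent rows. A row contains $j$ dopants with probability $P_j=\binom Lj x^j(1-x)^{L-j}$. Let $\zeta_j$ and $c_j$ be the means of $\zeta$ and $1/k$ along such a row, and put

$$R_j(\varepsilon)=\max_T\Big[T(\varepsilon-\zeta_j)-\frac{c_jT^2}{2}-\frac\eta2(T_c-T)_+^2\Big],$$

with maximizer $T_j$.

**Proposition.** *Let $L$ be fixed, let $\varepsilon,T_c=O(\delta)$, and suppose all $T_j\ge0$. Then $U_L=\sum_jP_jR_j+O(\delta^3)$.*

*Proof.* Apply (2) with $T=T_j$ along each row and use $r\ge1+\varepsilon+D_\alpha u_\alpha$. The displacements cancel around the row, which gives the lower bound. Conversely, the equation for $T_j$ allows us to choose $u=O(\delta)$ such that $\varepsilon+D_\alpha u_\alpha-\zeta$ gives equality in (2) on every link. The true extensions differ from these values by $O(\delta^2)$, so the energy differs by $O(\delta^3)$. ∎

Away from the buckling thresholds, therefore,

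$$B=B_V+B_F\sum_{j=0}^L\frac{P_j}{c_j+\eta\,\mathbf 1[T_j<T_c]} . \tag{3}$$

For $L=2$ there are only three terms. Since $\sum_jP_jc_j=1$, Jensen's inequality gives $B\ge B_R$ if no row is buckled. A small stretched supercell can thus soften only by buckling. We now show that large supercells behave differently.

## 3. Details of calculations

We fix $x\in(0,1)$, $k_0$, $k_1$, $\eta\ge0$ and a constant $c>0$. We put $h=\delta^{4/3}$ and let $\delta\to0$ in the range

$$L\ge c\,h^{-1/2},\qquad ch\le\sigma\le h/c,\qquad |T_c|\le h/c . \tag{4}$$

The parameter $\sigma$ will be the mean tension. All estimates are uniform in this range, in particular as $L\to\infty$. The sign $\lesssim$ omits constants that depend only on the fixed parameters and on the exponent of the norm.

Let $\bar\zeta_\alpha$ be the cell average of $\zeta$ over links of direction $\alpha$. Let $g_\alpha$ be the solution with zero cell average of

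$$\Big(D_\alpha^*D_\alpha+\sigma\sum_{\beta\ne\alpha}D_\beta^*D_\beta\Big)g_\alpha=\zeta_\alpha-\bar\zeta_\alpha .$$

From it we form a displacement $v$, a stress function $\varphi$ and a tension $T$:

$$v_\alpha=D_\alpha^*g_\alpha,\qquad \varphi_{\alpha\beta}=-\sigma D_\beta g_\alpha,\qquad \tau_\alpha=\sum_{\beta\ne\alpha}D_\beta^*\varphi_{\alpha\beta},\qquad T=\sigma+\tau .$$

The difference operators commute, so

$$D_\alpha v_\alpha-\zeta_\alpha=\tau_\alpha-\bar\zeta_\alpha,\qquad D_\alpha^*\varphi_{\alpha\beta}=-\sigma D_\beta v_\alpha . \tag{5}$$

We write $D_\perp u$ for the components $D_\beta u_\alpha$ with $\beta\ne\alpha$. For a wave vector $p$, let $\lambda_\beta=4\sin^2(p_\beta/2)$, $\lambda_\parallel=\lambda_\alpha$ and $\lambda_\perp=\sum_{\beta\ne\alpha}\lambda_\beta$. Define

$$G_L(\sigma)=\frac1{L^3}\sum_{p\ne0}\frac{\sigma\lambda_\perp}{\lambda_\parallel+\sigma\lambda_\perp}=\frac1{L^2}\sum_{p_\perp\ne0}\tanh\theta\,\coth L\theta,\qquad \sinh\theta=\tfrac12\sqrt{\sigma\lambda_\perp}. \tag{6}$$

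Parseval's identity gives

$$Q:=\tfrac12\|D_\perp v\|_2^2=\tfrac12\delta^2G_L'(\sigma),\qquad s^2:=\|\tau\|_2^2=\delta^2(G_L-\sigma G_L') . \tag{7}$$

Let $m=\lceil h^{-1/20}\rceil$, and let $S_\beta f(n)=m^{-1}\sum_{i=0}^{m-1}f(n+i\mathbf a_\beta)$. Note that $\|f-S_\beta f\|_\nu\le m\|D_\beta f\|_\nu$. Put $q^0_\alpha=\frac12\sum_{\beta\ne\alpha}(D_\alpha v_\beta)^2$. The next two lemmas are proved in the Appendix.

**Lemma 1.** *For fixed $\nu\ge2$ and $\beta\ne\alpha$,*

$$\|\tau\|_\nu\lesssim h,\qquad \|D_\perp v\|_\nu\lesssim h^{1/2},\qquad \|\varphi\|_\nu\lesssim h\log(1/h),$$

$$\|S_\beta^*\tau_\alpha\|_\nu\lesssim hm^{-1/2},\qquad \|S_\alpha(q_\alpha^0-Q)\|_2\lesssim hm^{-1/2}.$$

By (5), it follows that $\|D_\alpha^*\varphi_{\alpha\beta}\|_\nu\lesssim h^{3/2}$ and $\|D_\alpha\tau_\alpha\|_\nu\lesssim h^{3/2}$.

For an arbitrary displacement $u$, let $q=r-(1+\varepsilon+D_\alpha u_\alpha)\ge0$ be the length that a link gains by tilting. Then, exactly,

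$$e=\varepsilon-\zeta+D_\alpha u_\alpha+q . \tag{8}$$

**Lemma 2.** *Let $|\varepsilon|\lesssim h$. Let $u$ depend in any way on the configuration, with $\|e\|_2\lesssim h$. Then*

$$\tfrac12\|D_\perp u\|_2^2\le\langle q\rangle+O(h^{3/2})\lesssim h .$$

*Moreover, there are fields $\tilde\varphi_{\alpha\beta}$ such that, with $\tilde\tau_\alpha=\sum_{\beta\ne\alpha}D_\beta^*\tilde\varphi_{\alpha\beta}$,*

$$\|\tilde\varphi-\varphi\|_2=o(h),\qquad \|D_\alpha^*(\tilde\varphi-\varphi)_{\alpha\beta}\|_2=o(h^{3/2}),\qquad \langle\tilde\tau q\rangle=o(h^2).$$

The last estimate is the central one. The tension fluctuations are of the same order as the mean tension, and a finite fraction of the links is compressed. The lemma shows that the lattice nevertheless cannot gain energy by tilting just those links.

## 4. Dependence of elastic energy on dopant content

For $\sigma$ in the range (4), put

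$$\varepsilon=\sigma-Q,\qquad F_L=\tfrac12(\sigma^2+s^2),\qquad M=\mathbb E\,(T_c-\sigma-sZ)_+^2, \tag{9}$$

where $Z$ is a standard normal variable. Let $k_+=\max(k_0,k_1)$.

**Theorem.** *Uniformly in the range (4),*

$$F_L-\frac\eta2M-o(h^2)\ \le\ U_L(\varepsilon)\ \le\ F_L-\frac{\eta M}{2(1+\eta k_+)}+o(h^2). \tag{10}$$

*In particular, $U_L(\varepsilon)=F_L+o(h^2)$ for straight links.*

*Proof.* **Two averages.** Put $\kappa=1/k-1$. These variables are independent, bounded and centered, so $\|S_\alpha\kappa\|_4\lesssim m^{-1/2}$. By Lemma 1,

$$\langle T^2\kappa\rangle=\langle T^2S_\alpha\kappa\rangle+\langle(T^2-S_\alpha^*T^2)\kappa\rangle=O(h^2m^{-1/2}+mh^{5/2}).$$

Also, $\tau$ is a linear combination of the independent $\zeta$'s. Its coefficients are at most $G_L\lesssim h^{1/2}$ in modulus, so each term is $O(h^{5/4})=o(h)$. Lindeberg's central limit theorem applies to $\tau/h$, whose fourth moment is bounded. Hence

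$$\langle T^2/2k\rangle=F_L+o(h^2),\qquad \langle(T_c-T)_+^2\rangle=M+o(h^2). \tag{11}$$

**Upper bound.** Put $f=T\kappa-(q^0-Q)$. Lemma 1 gives $\|f\|_\nu\lesssim h$ and

$$\|S_\alpha f\|_2\lesssim\|T\|_4\|S_\alpha\kappa\|_4+m\|D_\alpha\tau_\alpha\|_2+hm^{-1/2}=o(h).$$

Take $u=v+z$, where

$$z_\alpha(n)=-\sum_{i=0}^{m-1}\Big(1-\frac{i+1}{m}\Big)f_\alpha(n+i\mathbf a_\alpha).$$

Then $D_\alpha z_\alpha=f-S_\alpha f$ and $\|z\|_\nu\lesssim mh$. Together with (5), this shows that all differences of $u$ are $O(h^{1/2})$ in every norm.

Taylor's formula gives

$$q=\tfrac12\sum_{\beta\ne\alpha}(D_\alpha u_\beta)^2+O(|\varepsilon|^3+|D_\alpha u|^3).$$

The remainder bound holds for all arguments, since the remainder grows at most quadratically. Thus $\|q-q^0\|_2\lesssim mh^{3/2}$. We also have $\|\bar\zeta\|_2=\delta L^{-3/2}\lesssim h^{3/2}$. By (5) and (8), up to an error $o(h)$ in $\|\cdot\|_2$,

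$$e=\varepsilon+\tau+f+q^0=\varepsilon+Q+\tau+T\kappa=T/k .$$

Since $|\Phi'(e)|\lesssim|e|+h$, we obtain $U_L\le\langle\Phi(T/k)\rangle+o(h^2)$. Equations (1) and (11) give the right side of (10).

**Lower bound.** Let $u$ be a global minimizer for each configuration. By (1), $e^2\lesssim\Phi(e)+Ch^2$ for a constant $C$. The upper bound therefore gives $\|e\|_2\lesssim h$, and Lemma 2 applies.

Put $\tilde T=\sigma+\tilde\tau$. The field $\tilde\tau_\alpha$ has zero cell average, so (5) and (8) give

$$\langle\tilde Te\rangle=\sigma\varepsilon+\sigma\langle q\rangle+\langle\tilde\tau\tau\rangle+\langle\tilde\tau_\alpha D_\alpha(u-v)_\alpha\rangle+\langle\tilde\tau q\rangle .$$

The third term is $s^2+o(h^2)$, and the fifth is $o(h^2)$. Summing by parts in the fourth term, and using Lemma 2 and (5), we find

$$\Big\langle\sum_{\beta\ne\alpha}D_\alpha^*\tilde\varphi_{\alpha\beta}\,D_\beta(u-v)_\alpha\Big\rangle=-\sigma\langle D_\perp v\cdot D_\perp(u-v)\rangle+o(h^2).$$

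We bound $\langle q\rangle$ from below by Lemma 2 and complete the square:

$$\langle\tilde Te\rangle\ge\sigma\varepsilon+s^2+\sigma Q+\frac\sigma2\|D_\perp(u-v)\|_2^2-o(h^2)\ge2F_L-o(h^2).$$

Finally, apply (2) with $\tilde T$. Since $\|\tilde T-T\|_2=o(h)$, the averages (11) hold for $\tilde T$ as well. This gives the left side of (10). ∎

Equations (6), (7) and (9) describe the dependence on the supercell size. The characteristic size is $\sigma^{-1/2}\sim\delta^{-2/3}$.

To pass to the infinite lattice, use $0\le\coth y-1\le1/y$ in (6):

$$G_L=\tfrac12J\sqrt\sigma\,(1+o(1))+O(1/L),\qquad J=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi\!\sqrt{4-2\cos p_1-2\cos p_2}\;dp_1dp_2\approx1.916 .$$

The function $G_L$ is concave, so its rescaled derivative also converges when $L\delta^{2/3}\to\infty$. In this limit the **equation of state** is

$$\varepsilon=\sigma-\frac{A}{\sqrt\sigma},\qquad s^2=2A\sqrt\sigma,\qquad A=\frac J8\,x(1-x)\Delta^2 . \tag{12}$$

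Every strain $\varepsilon=O(h)$, of either sign, corresponds to exactly one $\sigma>0$. The energy $F_L$ becomes

$$F(\varepsilon)=\max_{\sigma>0}\Big[\sigma\varepsilon-\frac{\sigma^2}2+2A\sqrt\sigma\Big]. \tag{13}$$

This result also holds for links that buckle at any fixed compressive load $T_c<0$. Indeed, $\Phi$ decreases as $T_c$ increases. So $U_L$ lies between its value for straight links and its value for $T_c=-Kh$, and $M/h^2\to0$ as $K\to\infty$.

## 5. Dependence of bulk moduli on dopant content

We first consider straight links, with $\sigma_0=O(h)$. The term $W$ confines the equilibrium strain to $\varepsilon=O(h)$. By the Theorem, second differences of $U_L$ with a step proportional to $h$ converge to those of $F$. We then let the ratio of the step to $h$ tend to zero.

From (13) we have $F'=\sigma$, so equilibrium requires $\sigma+b\varepsilon=\sigma_0$. Differentiating (12), we obtain

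$$\boxed{\,B(x)=B_V+\frac{B_F}{1+\gamma},\qquad \gamma=\frac{J}{16}\,\frac{x(1-x)\Delta^2}{\sigma^{3/2}}\,} \tag{14}$$

where $\sigma$ is the unique positive root of $(1+b)\sigma-bA/\sqrt\sigma=\sigma_0$. Thus $B<B_R$ for every $0<x<1$. This is the opposite of the inequality found for small unbuckled supercells.

The equation for $\sigma$ can be written as $\sigma(1+b-2b\gamma)=\sigma_0$. For $\sigma_0\ge0$ this implies $\gamma\le(1+b)/2b$, and therefore

$$\frac{3b}{1+3b}\le\frac{B}{B_R}<1 .$$

Special cases are collected in Table 1. In the last two rows, the relative softening does not depend on the size of the mismatch.

**Table 1.** Bulk modulus of the infinite lattice with straight links.

| Prestress | Bulk modulus |
|---|---|
| $\sigma_0\gg A^{2/3}$ | $B_R-\frac{J}{16}B_F\,x(1-x)\Delta^2\,[(1+b)/\sigma_0]^{3/2}$, to leading order |
| $\sigma_0=A^{2/3}$ (Vegard's lattice constant) | $B_V+\frac23B_F$ |
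| $\sigma_0=0$ | $3bB_R/(1+3b)$ |

Suppose now that iodine forms the softer link, $k_0\le k_1$, that $B_V$ is constant, and that $\sigma_0$ is continuous in $x$. Let $\sigma_I>0$ be the tension in the pure iodide. As $x\to0$ we have $B_F(x)=B_F(0)[1+x(1-k_0/k_1)+O(x^2)]$. The initial slope of (14) is then negative if and only if

$$\frac{J\Delta^2}{16\,\sigma_I^{3/2}}>1-\frac{k_0}{k_1}. \tag{15}$$

Under this condition the solid solution is softer than both pure compounds at small $x$. The minimum of $B(x)$ then exists in the infinite lattice.

Halide buckling gives a second contribution. The two bounds in (10) differ by at most $\eta^2k_+M/2+o(h^2)$. The limiting energy is thus $F-\eta M/2+O(\eta^2M)$, and at a given strain buckling adds $-\frac12\eta B_F\,d^2M/d\varepsilon^2$ to (14), to first order in $\eta$.

This term is simplest when $\gamma\ll1$. Then $s=2\sigma\sqrt\gamma$, $ds/d\sigma=\sqrt\gamma/2$ and $d\sigma/d\varepsilon=1/(1+\gamma)$. For bounded $(T_c-\sigma)/s$, differentiation of (9) gives the first-order correction

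$$-\eta B_F\Big[\mathcal N\Big(\frac{T_c-\sigma}{s}\Big)+O(\sqrt\gamma)\Big],\qquad s=\frac{\sqrt J}{2}\sqrt{x(1-x)}\;|\Delta|\,\sigma^{1/4}, \tag{16}$$

where $\mathcal N$ is the standard normal distribution function. A pure compound with $\sigma>T_c$ has no such term. The solid solution is softened as soon as $\sigma-T_c$ is comparable with $s$.

To indicate magnitudes, take $\Delta=0.1$ and $x=1/2$. Formula (14) gives $\gamma\approx0.3$ at $\sigma=0.01$, but only $\gamma\approx0.01$ at $\sigma=0.1$. Formula (16) gives $s\approx0.02$ at $\sigma=0.1$. For equal stiffnesses and small $\eta$, the row tensions of a 2×2×2 cell have the larger spread $\delta/\sqrt2\approx0.035$.

In the model, therefore, the small cell misses the softening (14) and overestimates the range of tensions in which buckling occurs. This suggests that the minimum in [1] comes from buckled rows. Far from both instabilities, $B$ is close to $B_R$, which is consistent with the intermediate values measured in [5]. These comparisons are qualitative; we have not fitted the data of [1].

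## 6. Conclusions

We have extended the supercell average of the bulk modulus from a 2×2×2 cell to the infinite lattice, within a nonlinear model of the Pb–halide framework. For straight links and weak mismatch, the equation of state (12) and the modulus (14) are asymptotically exact for every $0<x<1$. The minimum of $B(x)$ persists under the explicit condition (15), and convergence requires supercells larger than about $\delta^{-2/3}$ lattice constants. With halide buckling, the energy is determined to first order in $\eta$ and is only bounded, by (10), beyond that order.

The model assumes zero temperature, random occupation and a cubic cell. It omits X–Pb–X bending forces and hence cooperative octahedral tilts. The error estimates are asymptotic and do not certify an accuracy at the mismatch of the real compounds. Since pressure lowers $\sigma_0$, the results predict that the softening of a cubic solid solution grows under compression as an instability is approached.

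## Appendix

### Proof of Lemma 1

The fields in the first four bounds are linear combinations of independent centered variables bounded by $C\delta$. By the Khintchine inequality, it suffices to take $\nu=2$.

Put $\mu^2=\sigma\lambda_\perp$. For $p_\parallel=2\pi j/L$ with $|j|\le L/2$ we have $\lambda_\parallel\ge16j^2/L^2$. Hence $L^{-1}\sum_{p_\parallel\ne0}(\lambda_\parallel+\mu^2)^{-1}\lesssim1/\mu$, and in particular $G_L\lesssim h^{1/2}$.

At fixed $p_\perp\ne0$, the squared Fourier multipliers have the following averages over $p_\parallel$. All three multipliers vanish at $p_\perp=0$.

| Field | Squared multiplier | Average over $p_\parallel$ |
|---|---|---|
| $\tau_\alpha$ | $\mu^4/(\lambda_\parallel+\mu^2)^2$ | $\lesssim\mu+1/L\lesssim h^{1/2}$ |
| $D_\beta v_\alpha$ | $\lambda_\beta\lambda_\parallel/(\lambda_\parallel+\mu^2)^2$ | $\lesssim\lambda_\perp/\mu\lesssim h^{-1/2}$ |
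| $\varphi_{\alpha\beta}$ | $\sigma^2\lambda_\beta/(\lambda_\parallel+\mu^2)^2$ | $\lesssim(\mu+1/L)/\lambda_\perp$ |

Over $p_\perp\ne0$, the average of $\lambda_\perp^{-1/2}$ is bounded and that of $\lambda_\perp^{-1}$ is $O(\log L)$. Also $L^{-1}\log L\lesssim h^{1/2}\log(1/h)$. Multiplication by $\delta^2=h^{3/2}$ gives the first three bounds. The fourth follows because the estimate for $\tau$ is uniform in $p_\perp$, while the squared multiplier of $S_\beta$ has average $1/m$.

For the fifth bound, write $X=D_\beta v_\alpha=\sum_j\omega_j\zeta_j$. Let $C(t)$ be the covariance of $X$ at separation $t\mathbf a_\beta$. By the second row of the table, the Fourier transform of $C$ is $O(h)$, so $\sum_tC(t)^2\lesssim h^2$.

The covariance of $X^2$ at the same separation is $2C(t)^2+\kappa_4\sum_j\omega_j^2\omega_{j+t\mathbf a_\beta}^2$, where the fourth cumulant $\kappa_4$ is $O(\delta^4)$. The sum of its absolute values over $t$ is $\lesssim h^2+(\delta^2\sum_j\omega_j^2)^2\lesssim h^2$. Thus $\operatorname{Var}(S_\beta X^2)\lesssim h^2/m$. By cubic symmetry, each $q^0_\alpha$ has mean $Q$, and the bound follows. ∎

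### Proof of Lemma 2

**Tilts.** Averaging (8) gives $\|q\|_1=\langle e\rangle-\varepsilon\lesssim h$. The transverse part $y=(D_\alpha u_\beta)_{\beta\ne\alpha}$ of the link vector satisfies

$$\tfrac12|y|^2=qr-\tfrac12q^2,\qquad r=1+\zeta+e,\qquad q\le2r. \tag{17}$$

If $e\le h^{1/2}$, then $qe\le h^{1/2}q$. Otherwise $qe\le2re\lesssim h^{-1/2}e^2$. Hence $\langle qr\rangle\le\langle q\rangle+O(h^{3/2})$. Since $\langle|y|^2\rangle=\|D_\perp u\|_2^2$, the first claim follows.

**Cutoff.** Put $\rho=h^{1/4}$. Call a link *bad* if $q>\rho$ or $|e|>\rho$. By Markov's inequality, the fraction of bad links is $O(h^{3/4})$.

For links of direction $\alpha$, use the periodic distance

$$d(n,n')=\max\Big\{h^{1/2}|n_\alpha-n'_\alpha|,\ m^{-2}\max_{\beta\ne\alpha}|n_\beta-n'_\beta|\Big\}.$$

Let $d(n)$ be the distance to the nearest bad link of that direction, infinite if there is none. Set

$$\chi_\alpha(n)=\min\{1,(d(n)-1)_+\},\qquad \tilde\varphi_{\alpha\beta}=\chi_\alpha\varphi_{\alpha\beta}.$$

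Then $\tilde\tau$ vanishes on bad links. Moreover, $|D_\alpha\chi_\alpha|\le h^{1/2}$, and $|D_\beta\chi_\alpha|\le m^{-2}$ for $\beta\ne\alpha$.

The fraction of links with $\chi\ne1$ is $\lesssim h^{3/4}h^{-1/2}m^4\lesssim h^{1/20}$. Hölder's inequality and Lemma 1 now give

$$\|\tilde\varphi-\varphi\|_2\lesssim h^{1/80}\|\varphi\|_4=o(h),$$

$$\|D_\alpha^*(\tilde\varphi-\varphi)\|_2\lesssim h^{1/80}\big(\|D_\alpha^*\varphi\|_4+h^{1/2}\|\varphi\|_4\big)=o(h^{3/2}).$$

**Decorrelation.** We use Hölder's inequality in the form

$$|\langle\psi f\rangle|\lesssim\|\psi\|_{100}\,\|f\|_1^{0.99}\qquad\text{for }|f|\lesssim1 . \tag{18}$$

On a link of direction $\alpha$ and for $\beta\ne\alpha$, let $\hat y_\beta$ be $D_\alpha u_\beta$ clipped to the interval $[-\sqrt{3\rho},\sqrt{3\rho}]$. Put $Y_\beta=\hat y_\beta^2/2$. Then $Y_\beta$ is bounded and $\|Y_\beta\|_1\lesssim h$.

On links that are not bad, (17) shows that no clipping occurs and that $q=\sum_\beta Y_\beta+O(\rho q)$. By (18), the remainder contributes $O\big(h\log(1/h)\,(\rho h)^{0.99}\big)=o(h^2)$ to $\langle\tilde\tau q\rangle$. It remains to estimate $\langle\tilde\tau Y_\beta\rangle$.

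The field $Y_\beta$ varies slowly in the direction $\beta$. Indeed, applying (8) to links of direction $\beta$ gives

$$D_\beta D_\alpha u_\beta=D_\alpha(e_\beta-q_\beta+\zeta_\beta).$$

Clipping does not increase differences. Therefore

$$\|D_\beta Y_\beta\|_1\lesssim\sqrt\rho\,\|e-q\|_1+\delta\|\hat y_\beta\|_1\lesssim h^{9/8}+h^{5/4},$$

and

$$\|\chi Y_\beta-S_\beta(\chi Y_\beta)\|_1\lesssim m\big(h^{9/8}+m^{-2}h\big)\lesssim h^{21/20}.$$

Now decompose

$$\langle\tilde\tau Y_\beta\rangle=\langle(\tilde\tau-\chi\tau)Y_\beta\rangle+\langle(S_\beta^*\tau)\,\chi Y_\beta\rangle+\langle\tau\,[\chi Y_\beta-S_\beta(\chi Y_\beta)]\rangle .$$

The product rule gives $\|\tilde\tau-\chi\tau\|_{100}\lesssim m^{-2}\|\varphi\|_{100}$. By (18) and Lemma 1, the three terms are $O(h^{2.09}\log(1/h))$, $O(h^{2.015})$ and $O(h^{2.039})$, respectively. All are $o(h^2)$. ∎

## References

1. V. Saleev and A. Shipilova, arXiv:1808.09841.
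2. C.-J. Yu *et al.*, arXiv:2001.02057.
3. G. M. Dalpian, X. Zhao, L. Kazmerski and A. Zunger, arXiv:1812.10536.
4. F. Uddén, E. Fransson, J. Wiktor, B. M. Gallant, D. J. Kubicki and P. Erhart, arXiv:2609.09956.
5. L. A. Muscarella *et al.*, J. Phys. Chem. Lett. **14**, 9042 (2023).
6. M. F. Thorpe and E. J. Garboczi, Phys. Rev. B **42**, 8405 (1990).
7. Y. Cai and M. F. Thorpe, Phys. Rev. B **46**, 15872 (1992).
8. A. V. Tkachenko and I. A. Zaliznyak, arXiv:1908.11643.
9. X. Mao, A. Souslov, C. I. Mendoza and T. C. Lubensky, Nat. Commun. **6**, 5968 (2015); arXiv:1407.1946.
10. C.-T. Lee and M. Merkel, arXiv:2304.07266.
11. C. F. Moukarzel, arXiv:1201.1457.
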